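\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cf}{\preceq_{\mathrm{cf}}}

\title{A Sharp Threshold for Balanced Cycle-Linkings\\ in $k$-Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge2$ be even, and let $\theta=0.6275\ldots$ be the reciprocal of the
positive root of $c=2(1-\ee^{-c})$. We show that there is a constant $C=C(k)$
such that, for $\alpha\ge3$ and $n\ge\theta\alpha^2+C\alpha$, a unique graph
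maximizes every coefficient of the independence polynomial among $n$-vertex
$k$-connected graphs with independence number $\alpha$. For
$C\alpha\le n\le\theta\alpha^2-C\alpha$, no graph does. For independent sets
of one size $\beta$, the corresponding threshold is
$\theta\alpha\beta+O_k(\alpha)$, and we find all maximizers above it.
Previously, Wang had treated $k=2$ for
$n\ge3\alpha(\alpha+1)(\beta-2)$. The proof rests on a stability theorem for
sparse $k$-connected graphs and on an estimate of the number of independent
sets destroyed by a vertex of large degree.
\end{abstract}

\section{Introduction}

Tur\'an's theorem, read in the complement, says that an $n$-vertex graph with
independence number at most $\alpha$ has at least as many edges as
$T(n,\alpha)$, the union of $\alpha$ disjoint cliques of nearly equal orders.
Zykov \cite{Zykov} showed that $T(n,\alpha)$ also has the most independent
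sets of each size. This graph is disconnected, and one may ask how the answer
changes when connectivity is required.

Graphs are finite and simple unless they are called multigraphs. We write
$e(G)$, $\Delta(G)$ and $\alpha(G)$ for the size, maximum degree and
independence number of $G$, and we put $t(n,\alpha)=e(T(n,\alpha))$. Let
$i_j(G)$ count the independent $j$-sets of $G$, let
$I(G;x)=\sum_ji_j(G)x^j$, and let $\cf$ denote coefficientwise comparison of
polynomials. Let $\cG_k(n,\alpha)$ be the class of $n$-vertex $k$-connected
graphs with independence number $\alpha$.

For $k=1$, the extremal graph is $T(n,\alpha)$ together with a star that
meets every clique and is centered in a largest one. It maximizes the total
number of independent sets by Bruy\`ere and M\'elot \cite{BM}, and every $i_j$
by Lehner and Wagner \cite{LW}; see also Mohr and Rautenbach \cite{MR}. For
$k\ge2$, the coefficient $i_2$ was studied by Bougard and Joret \cite{BJ}.
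They found the graphs of minimum size for $k=2$. For $k\ge3$ and $n>k\alpha$
they conjectured that the minimum size is
$t(n,\alpha)+\lceil k\alpha/2\rceil$, and they confirmed this for large $n$.

The closest earlier work is that of Wang \cite{Wang}, who treated all
coefficients for $k=2$. We describe Wang's construction for an arbitrary even
$k$. Write $n=q\alpha+\rho$ with $0\le\rho<\alpha$. A \emph{linking} of
$T(n,\alpha)$ is obtained by adding a matching whose edges join different
cliques. It is \emph{$k$-regular} if each clique meets exactly $k$ of these
edges. It is a \emph{cycle-linking} if the cliques are placed around a cycle,
consecutive cliques are joined by $k/2$ edges, and no other edges are added.

Reading $1$ for a clique of order $q+1$ and $0$ for a clique of order $q$
turns a cycle-linking into a cyclic binary word. The word is
\emph{$t$-balanced} if, for each length at most $t$, the numbers of ones in
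its cyclic factors of that length differ by at most one. It is
\emph{balanced} if this holds for every $t$. Up to rotation, exactly one
balanced word has length $\alpha$ and $\rho$ ones; see \cite{DZ}. Let
$B_k(n,\alpha)$ be its cycle-linking.

Wang proved that $B_2(n,\alpha)$ maximizes $i_\beta$ over $\cG_2(n,\alpha)$
when $3\le\beta\le\alpha$ and $n\ge3\alpha(\alpha+1)(\beta-2)$. Hence it
maximizes all coefficients once $n$ exceeds roughly $3\alpha^3$. We extend
this result to every even $k$ and find the true threshold up to an additive
$O(\alpha)$. Put
\[
 g(c)=\frac{1-\ee^{-c}}{c},
\]
let $c_0=1.5936\ldots$ solve $g(c_0)=1/2$, and let
$\theta=1/c_0=0.6275\ldots$.

\begin{theorem}\label{thm:main}
For every even $k\ge2$ there is a constant $C$ such that the following hold
for all $\alpha\ge3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $n\ge\theta\alpha^2+C\alpha$, then every $G\in\cG_k(n,\alpha)$
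satisfies
\[
 I(G;x)\cf I(B_k(n,\alpha);x),
\]
and the two polynomials are equal only when $G\cong B_k(n,\alpha)$.
\item If $C\alpha\le n\le\theta\alpha^2-C\alpha$, then no graph maximizes
both $i_2$ and $i_\alpha$ over $\cG_k(n,\alpha)$.
\end{enumerate}
\end{theorem}

A single coefficient has its own threshold and may have several maximizers.

\begin{theorem}\label{thm:fixed}
For every even $k\ge2$ there is a constant $C$ such that, if
$3\le\beta\le\alpha$ and $n\ge\alpha(\theta\beta+C)$, then $B_k(n,\alpha)$
maximizes $i_\beta$ over $\cG_k(n,\alpha)$. For $\beta=3$ the maximizers are
the $k$-connected $k$-regular linkings of $T(n,\alpha)$. For $\beta\ge4$ they
are the cycle-linkings with $\lfloor\beta/2\rfloor$-balanced words.
\end{theorem}

Both theorems depend on the next one, in which $k$ may have either parity.
Call a member of $\cG_k(n,\alpha)$ \emph{sparsest} if it has the least number
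of edges in that class.

\begin{theorem}\label{thm:threshold}
For every $k\ge2$ there is a constant $C$ such that the following hold for
all $3\le\beta\le\alpha$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $n\ge\alpha(\theta\beta+C)$, then every maximizer of $i_\beta$ over
$\cG_k(n,\alpha)$ is sparsest, and has $t(n,\alpha)+\lceil k\alpha/2\rceil$
edges.
\item If $C\alpha\le n\le\alpha(\theta\beta-C)$, then no maximizer is
sparsest.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $N_\alpha$ and $N_{\alpha,\beta}$ be the least thresholds for which
Theorems~1.1 and~1.2 of \cite{Wang} hold. The case $k=2$ of our results gives
\[
 N_\alpha=\theta\alpha^2+O(\alpha),\qquad
 N_{\alpha,\beta}=\theta\alpha\beta+O(\alpha),
\]
with absolute implied constants, in place of the bounds $O(\alpha^3)$ and
$O(\alpha^2\beta)$. This answers \cite[Problem~7.1]{Wang} up to $O(\alpha)$.
It also gives the linear dependence on $\alpha$, for fixed $\beta$, sought in
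\cite[Problem~7.2]{Wang}. We do not compute a numerical value of $C$.
\end{remark}

\paragraph{Our approach.}
Take as a unit the number of independent $\beta$-sets destroyed by adding one
edge to $T(n,\alpha)$. A $k$-regular linking loses about $k\alpha/2$ units.
One can instead join each of $k$ vertices to all the cliques. This takes about
twice as many edges, but edges with a common end destroy overlapping families
of sets, and the loss is about $k\alpha g(\alpha\beta/n)$ units. The two
losses agree at $n=\theta\alpha\beta$.

To show that nothing else competes, we delete the vertices of large degree
and estimate the loss due to each. A stability lemma, based on theorems of
Kelly and Postle \cite{KP} and F\"uredi \cite{Furedi}, places the remaining
graph close to a linking. We reach that linking by local operations whose
effect on $i_\beta$ is known up to a factor $1+o(1)$. For even $k$, a finer
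comparison singles out the cycle-linkings. The choice of cyclic order is then
a direct adaptation of Wang's balancing switch.

\section{Preliminary}

\subsection{Excess, loss and asymptotic conventions}

Throughout, $\alpha\ge3$ and $n=q\alpha+\rho$ with $0\le\rho<\alpha$. The
cliques of $T(n,\alpha)$ have orders $s_i=q+w_i$, where $w_i\in\{0,1\}$. Put
$\TT_j(N)=i_j(T(N,\alpha))$. For an $N$-vertex graph $H$ with
$\alpha(H)\le\alpha$, define its \emph{excess} and its \emph{loss} by
\[
 m(H)=e(H)-t(N,\alpha),\qquad \ell_j(H)=\TT_j(N)-i_j(H).
\]
Both are nonnegative by the theorems of Tur\'an and Zykov, and $m(H)=0$ only
for $H\cong T(N,\alpha)$. The function $\psi(s)=(s-q)(s-q-1)/2$ is
nonnegative on the integers, and
\begin{equation}\label{eq:psi}
 \binom s2=qs-\binom{q+1}2+\psi(s),\qquad
 t(n,\alpha)=qn-\alpha\binom{q+1}2 .
\end{equation}

A sequence of triples $(n,\alpha,\beta)$ is \emph{admissible} if
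$3\le\beta\le\alpha$, $q\to\infty$ and $\beta=O(q)$. Asymptotic notation in
the proofs refers to such a sequence. Implied constants may depend on $k$ and
on the sequence, but not on the term of the sequence. Set
\[
 \lambda=\frac\beta n,\qquad
 L_i=\binom{\alpha-i}{\beta-i}\Bigl(\frac n\alpha\Bigr)^{\beta-i},\qquad
 \mu=\frac{L_2}{L_0}=\frac{\alpha\beta(\beta-1)}{(\alpha-1)n^2},
\]
with $L_i=0$ for $i>\beta$. We often use the relations
\[
 L_{i+1}\le\lambda L_i,\qquad \mu\le\lambda^2,\qquad
 q\lambda\le1,\qquad \alpha\lambda=O(1).
\]

\subsection{Counting in disjoint unions of cliques}

A union of disjoint cliques of orders $z_1,\dots,z_a$ has
$e_j(z_1,\dots,z_a)$ independent $j$-sets, where $e_j$ is the elementary
symmetric polynomial. We take $e_j=0$ for $j<0$. The upper bound below is
Maclaurin's inequality.

\begin{lemma}\label{lem:sym}
Let $z_1,\dots,z_a\ge0$ have mean $x>0$, and put $\sigma=\sum_i(z_i-x)^2$.
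For $0\le j\le a$,
\[
 \binom ajx^j\Bigl(1-\frac{4j^2\sigma}{a^2x^2}\Bigr)
 \le e_j(z_1,\dots,z_a)\le\binom ajx^j .
\]
\end{lemma}

\begin{proof}
We may assume $j\ge2$. Replace two entries $x+u$ and $x-v$, with $u,v>0$, by
$x$ and $x+u-v$. This lowers $\sigma$ by $2uv$. It raises $e_j$ by $uv$ times
the value of $e_{j-2}$ at the other entries. After at most $a$ steps all
entries equal $x$, which proves the upper bound. At each step the other
entries have sum at most $ax$. By the upper bound and $\ee^2<8$, their
$e_{j-2}$ is at most
\[
 8\binom{a-2}{j-2}x^{j-2}\le\frac{8j^2}{a^2x^2}\binom ajx^j .
\]
The products $uv$ add up to $\sigma/2$, and the lower bound follows.
\end{proof}

Delete a set $S$ of $i=O(1)$ cliques from $T(n,\alpha)$. If $i<\beta$, the
remaining orders have mean $n/\alpha+O(1/(\alpha-i))$ and
$\sigma\le\alpha-i$. Since $(\beta-i)/(\alpha-i)\le\beta/\alpha$, the lemma
gives
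\begin{equation}\label{eq:L}
 e_{\beta-i}(s_l:l\notin S)=(1+O(\lambda))L_i ,
\end{equation}
and this is trivially true for $i\ge\beta$. In particular, for each fixed
positive integer $D$,
\begin{equation}\label{eq:TT}
 \TT_\beta(n)=(1+O(\lambda))L_0,\qquad
 \TT_\beta(n)-\TT_\beta(n-D)=(D+O(\lambda))L_1 .
\end{equation}

\subsection{Three Tur\'an-type results}

We state each result in terms of independent sets. A vertex is
\emph{simplicial} if its neighborhood is a clique.

\begin{theorem}[F\"uredi \cite{Furedi}]\label{thm:furedi}
If $H$ has $N$ vertices and $\alpha(H)\le a$, then $V(H)$ can be divided into
$a$ classes, possibly empty, so that at most $e(H)-t(N,a)$ nonadjacent pairs
lie inside classes.
\end{theorem}

\begin{theorem}[Kelly--Postle \cite{KP}]\label{thm:kp}
If $H$ has $N$ vertices, average degree $d$ and no simplicial vertex, then
$\alpha(H)\ge N/(d+1/2)$.
\end{theorem}

\begin{theorem}[Frohmader \cite{Frohmader}; Frankl--F\"uredi--Kalai
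\cite{FFK}]\label{thm:ffk}
Let $2\le j\le\beta\le\alpha\le N$ and $\alpha(H)\le\alpha$. If
$i_j(H)\le\TT_j(N)$, then $i_\beta(H)\le\TT_\beta(N)$.
\end{theorem}

For the last statement, Frohmader's theorem supplies an $\alpha$-colorable
complex whose face numbers are those of the independence complex of $H$. One
then iterates the one-term case of the Frankl--F\"uredi--Kalai bound, as in
the proof of \cite[Lemma~2.4]{Wang}.

\section{Linked Tur\'an graphs and counting}

\subsection{Linkings and their quotients}

The \emph{quotient} of a linking is the loopless multigraph $\Gamma$ obtained
by contracting the cliques. Together with the clique orders, it determines
the linking up to isomorphism. We call a linking \emph{$d$-bounded} if
$\Delta(\Gamma)\le d$.

\begin{lemma}\label{lem:linking}
Let $k\ge2$ and $q\ge k+2$. A $(k+1)$-bounded linking has independence number
$\alpha$, and it is $k$-connected if and only if its quotient is
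$k$-edge-connected. There is a $k$-connected $(k+1)$-bounded linking with
$\lceil k\alpha/2\rceil$ linking edges.
\end{lemma}

\begin{proof}
Every clique has a vertex on no linking edge, so the independence number is
$\alpha$. Removing fewer than $k$ vertices empties no clique and destroys
fewer than $k$ linking edges. Conversely, an edge cut of the quotient is an
edge cut of the linking. This proves the equivalence.

For even $k$, use a cycle-linking. For odd $k$, we imitate Harary's
construction \cite{Harary}. Take the cycle on $\{0,\dots,\alpha-1\}$ with
multiplicity $(k-1)/2$, and add the edges $\{i,i+\lfloor\alpha/2\rfloor\}$
for $0\le i<\lceil\alpha/2\rceil$. A cut whose smaller side is an arc
contains $k-1$ cycle edges and at least one added edge. Any other cut
contains at least $2(k-1)\ge k$ cycle edges.
\end{proof}

\subsection{Inclusion--exclusion to second order}

An independent set of $T(n,\alpha)$ can contain the ends of several linking
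edges only if those edges form a matching in $\Gamma$. Thus, as in
\cite[Proposition~3.3]{Wang}, inclusion--exclusion shows that a linking $F$
satisfies
\begin{equation}\label{eq:matching}
 I(F;x)=\sum_P(-x^2)^{|P|}\prod_{i\notin V(P)}(1+s_ix).
\end{equation}
Here $P$ runs over the matchings of $\Gamma$, with parallel edges
distinguished.

\begin{lemma}\label{lem:second}
There are numbers $A=(1+O(\lambda))L_2$ and $A'=O(\lambda L_2)$, depending
only on $(n,\alpha,\beta)$, such that every $(k+1)$-bounded linking $F$ with
$y$ linking edges satisfies
\begin{equation}\label{eq:second}
 \ell_\beta(F)=Ay+A'\sum_iw_i\deg_\Gamma(i)-\tfrac12y^2L_4+O(\lambda L_2).
\end{equation}
In particular, $\ell_\beta(F)=(y+O(1))L_2$.
\end{lemma}

\begin{proof}
We have $y=O(\alpha)$. By the Bonferroni inequalities and \eqref{eq:L},
stopping the inclusion--exclusion after the two-edge matchings causes an
error $O(\alpha^3L_6)=O(\lambda L_2)$. There are $y^2/2+O(\alpha)$ two-edge
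matchings, each of weight $(1+O(\lambda))L_4$. They contribute
$-y^2L_4/2+O(\lambda L_2)$ to the loss.

An edge $ij$ contributes $e_{\beta-2}(s_l:l\ne i,j)=(1+O(\lambda))L_2$. This
number depends only on $w_i+w_j$; call it $A_{w_i+w_j}$. Suppose that $A_0$,
$A_1$ and $A_2$ are all defined. Then $A_0-2A_1+A_2$ is the value of
$e_{\beta-4}$ at the orders left after two small and two large cliques are
deleted, which is $O(\lambda^2L_2)$. So in every case we can write
\[
 A_{w_i+w_j}=A+A'(w_i+w_j)+O(\lambda^2L_2)
\]
with $A$ and $A'$ as stated. Summing over the edges gives \eqref{eq:second}.
The last assertion follows from $\alpha\lambda=O(1)$.
\end{proof}

\subsection{The star construction}

Let $q>k$, and label $k$ vertices in each clique of $T(n,\alpha)$ by
$1,\dots,k$. Join each labeled vertex of the first clique to all other
vertices with the same label, and call the result $S_k(n,\alpha)$. For $k=1$
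this is the star construction of \cite{BM,LW}. Every other clique is joined
to the first by $k$ disjoint edges, so $S_k(n,\alpha)\in\cG_k(n,\alpha)$.

\begin{lemma}\label{lem:stars}
If $q=O(\beta)$, then
$\ell_\beta(S_k(n,\alpha))=k\alpha L_2\bigl(g(\alpha\lambda)+O(1/q)\bigr)$.
\end{lemma}

\begin{proof}
An independent set of $T(n,\alpha)$ contains at most one of the $k$ centers.
Apply \eqref{eq:L} to $T(n,\alpha)$ and to $T(n-\alpha,\alpha)$. The number
of destroyed sets through a given center is
\[
 L_1\bigl(1-(1-\alpha/n)^{\beta-1}+O(\lambda)\bigr)
 =L_1\bigl(1-\ee^{-\alpha\lambda}+O(1/q)\bigr).
\]
Finally, $L_1=(1+O(1/\beta))L_2/\lambda$, and $\alpha\lambda$ is bounded away
from zero.
\end{proof}

\section{Optimal cyclic orders and optimal quotients}

In this section $k=2p$ is even and $q\ge k+2$. Let $C(w)$ be the
cycle-linking with word $w$.

\subsection{The balancing switch with parallel edges}

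For $p=1$ the next statement is \cite[Theorem~4.5]{Wang}, whose proof is
related to the block reversals of De Luca and Zamboni \cite{DZ}. We follow
that proof and keep track of the multiplicity.

\begin{theorem}\label{thm:order}
Suppose that $w$ is not balanced, and let $r$ be the least length at which
balance fails. Then $2r\le\alpha$. Moreover,
$i_j(C(w))=i_j(B_k(n,\alpha))$ for $j<2r$, and
$i_j(C(w))<i_j(B_k(n,\alpha))$ for $2r\le j\le\alpha$.
\end{theorem}

\begin{proof}
We use two facts about words from \cite[Lemmas~4.3 and~4.4]{Wang}. First, a
rotation of $w$ has the form $UV$, where $U=z0X1z$, $V=1Y0$, the word $z$ is
a palindrome of length $r-2$, and $X,Y$ may be empty. Second, if $U^R$ is the
reversal of $U$, then the cyclic word $U^RV$ is again $(r-1)$-balanced.

For a linear word $u$, let $P_u$ be the independence polynomial of the
corresponding path of cliques, where consecutive cliques are joined by $p$
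edges and all these edges are disjoint. Let ${}^-u$, $u^-$ and $u^\circ$ be
$u$ without its first letter, its last letter, and both. Put
$D_u=P_{{}^-u}-P_{u^-}$. For the empty word put $P=1$ and $D=0$. By
\eqref{eq:matching}, for nonempty $u$ we have
$P_{ub}=(1+(q+b)x)P_u-px^2P_{u^-}$, and symmetrically at the other end.
Hence, for all $u$ and all letters $a,b$,
\[
 D_{aub}=(b-a)xP_u+px^2D_u .
\]
It follows that $D_U=(px^2)^{r-2}x(P_X+pxD_X)$ and $D_V=-x(P_Y-pxD_Y)$.

Sorting the matchings in \eqref{eq:matching} by their edges between the two
blocks gives
\[
 I(C(UV);x)=P_UP_V-px^2(P_{U^-}P_{{}^-V}+P_{{}^-U}P_{V^-})
 +p^2x^4P_{U^\circ}P_{V^\circ}.
\]
Reversing $U$ only interchanges $P_{U^-}$ and $P_{{}^-U}$. Therefore
\begin{align*}
 I(C(U^RV);x)-I(C(UV);x)&=-px^2D_UD_V\\
 &=p^{r-1}x^{2r}(P_X+pxD_X)(P_Y-pxD_Y).
\end{align*}

An end clique of a nonempty path has at least $p$ vertices on no linking
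edge. So $P_u-pxP_{u^-}$ and $P_u-pxP_{{}^-u}$ have nonnegative coefficients
and constant term $1$. Adding $pxP_{{}^-u}$ and $pxP_{u^-}$, respectively,
shows that $P_u\pm pxD_u$ has degree $|u|$ and positive coefficients in all
degrees $0,\dots,|u|$. Since $\alpha=2r+|X|+|Y|$, the reversal increases the
coefficients of degrees $2r,\dots,\alpha$ and fixes the rest.

Repeat the reversal while the word is unbalanced. As $i_\alpha$ increases, we
arrive at the balanced word. The least length of an imbalance never
decreases, so no coefficient of degree below $2r$ changes on the way.
\end{proof}

\subsection{Switching the quotient}

Let $\Gamma$ be a $k$-regular quotient with edge multiplicities
$\kappa_{ij}$, let $F_\Gamma$ be its linking, and put
\[
 \Phi(\Gamma)=\sum_{i<j}\left[\binom{\kappa_{ij}}2-\kappa_{ij}w_iw_j\right].
\]
A \emph{switch} replaces edges $ab,cd$ on four distinct vertices by $ac,bd$.

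\begin{lemma}\label{lem:switch}
Let $\beta\ge4$. If the edge multisets of two $k$-regular quotients $\Gamma$
and $\Gamma'$ have a symmetric difference of size $R$, then
\[
 i_\beta(F_{\Gamma'})-i_\beta(F_\Gamma)
 =\bigl(\Phi(\Gamma')-\Phi(\Gamma)+O(\lambda R)\bigr)L_4 .
\]
\end{lemma}

\begin{proof}
The two multigraphs are at most $R/2$ switches apart, by a standard argument
(compare \cite{Hakimi}). Color the surplus edges of $\Gamma$ red and those of
$\Gamma'$ blue. The red and blue degrees agree at every vertex, so if $R>0$
there is a red--blue--red walk $abcd$. If $d\ne a$, replace $ab,cd$ by
$bc,ad$ in $\Gamma$. If $d=a$, there is a blue edge $ea$ with
$e\notin\{b,c\}$, and we replace $ea,bc$ by $ab,ec$ in $\Gamma'$. Either
switch lowers $R$ by at least two.

It therefore suffices to treat one switch, from $ab,cd$ to $ac,bd$. For the
rest of the proof, $\kappa$ denotes multiplicity in
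$\Gamma^-=\Gamma-ab-cd$. Let $Z_J$ be the independence polynomial of
$F_{\Gamma^-}$ with the cliques in $J$ deleted, and put $S=\{a,b,c,d\}$. By
\eqref{eq:matching},
\[
 I(F_{\Gamma'};x)-I(F_\Gamma;x)=x^2(Z_{ab}+Z_{cd}-Z_{ac}-Z_{bd}).
\]
Sorting matchings by the way they cover $c$ and $d$ gives
\begin{align*}
 Z_{ab}={}&\bigl[(1+s_cx)(1+s_dx)-\kappa_{cd}x^2\bigr]Z_S\\
 &-x^2(1+s_dx)Y_c-x^2(1+s_cx)Y_d+x^4Y_{cd}.
\end{align*}
Here $Y_c=\sum_e\kappa_{ce}Z_{S\cup\{e\}}$ and
$Y_{cd}=\sum_{e\ne f}\kappa_{ce}\kappa_{df}Z_{S\cup\{e,f\}}$, with
$e,f\notin S$. Expand the other three terms in the same way. In the
alternating sum, the multiplier of $Z_S$ is $x^2$ times
\[
 w_aw_b+w_cw_d-w_aw_c-w_bw_d
 +\kappa_{ac}+\kappa_{bd}-\kappa_{ab}-\kappa_{cd}
 =\Phi(\Gamma')-\Phi(\Gamma).
\]
The multiplier of $Y_c$ is $(w_a-w_d)x^3$, and similarly for $Y_a,Y_b,Y_d$.

Thus $I(F_{\Gamma'};x)-I(F_\Gamma;x)$ equals
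$(\Phi(\Gamma')-\Phi(\Gamma))x^4Z_S$ plus $O(1)$ terms of the forms
$\pm x^5Z_{S\cup\{e\}}$ and $\pm x^6Z_{S\cup\{e,f\}}$. By \eqref{eq:L}, these
extra terms contribute $O(L_5+L_6)=O(\lambda L_4)$ in degree $\beta$. By
\eqref{eq:L} and a union bound, the coefficient of $x^{\beta-4}$ in $Z_S$ is
$(1+O(\lambda))L_4-O(\alpha L_6)=(1+O(\lambda))L_4$. A switch changes $\Phi$
by $O(1)$, so the claim follows.
\end{proof}

\begin{proposition}\label{prop:quotient}
Along an admissible sequence with $\beta\ge4$, the following eventually
holds. Every $k$-connected $k$-regular linking that is not a cycle-linking
has fewer independent $\beta$-sets than some cycle-linking.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the quotient. The cut around $\{i,j\}$ has
$2k-2\kappa_{ij}\ge k$ edges, so $\kappa_{ij}\le p$. Up to an additive
constant independent of $\Gamma$, we have $\Phi=-\eta_1-\eta_2$, where
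\[
 \eta_1=\frac12\sum_{i<j}\kappa_{ij}(p-\kappa_{ij}),\qquad
 \eta_2=\sum_{i<j}\kappa_{ij}w_iw_j-p\max\{0,2\rho-\alpha\}.
\]
Here $\eta_2\ge0$, because $w_iw_j\ge\max\{0,w_i+w_j-1\}$. Also $\eta_1>0$,
because $\Gamma$ is connected and is not a $p$-fold cycle.

The pairs of multiplicity $p$ form disjoint paths, since a cycle of such
pairs would be a component of $\Gamma$. At most $2\eta_1$ edges lie in other
pairs. Extend the paths to a Hamilton cycle. The corresponding $p$-fold cycle
differs from $\Gamma$ in $O(\eta_1)$ edges.

For a $p$-fold cycle, $\eta_2/p$ is the smaller of the numbers of factors
$00$ and $11$ in its word. If both occur, reversing the segment between them
replaces them by two mixed pairs. This changes $O(1)$ edges and lowers
$\eta_2$ by $p$. So we reach a $p$-fold cycle $\Gamma'$ with
$\eta_1(\Gamma')=\eta_2(\Gamma')=0$ that differs from $\Gamma$ in $O(\eta)$
edges, where $\eta=\eta_1(\Gamma)+\eta_2(\Gamma)>0$. By
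Lemma~\ref{lem:switch}, the gain in $i_\beta$ is
$(1+O(\lambda))\eta L_4>0$.
\end{proof}

\section{Excluding extra edges and locating the threshold}

\subsection{Stability for sparse $k$-connected graphs}

Let $H$ be a graph with $\alpha(H)\le\alpha$. A \emph{$k$-frame} of $H$
consists of a partition $V_1,\dots,V_\alpha$ of $V(H)$, with empty classes
allowed, and a matching $M\subseteq E(H)$ of edges between different classes,
at most $k$ of which meet any one class. Let $f$ be the number of nonadjacent
pairs inside classes, and let $f'$ be the number of edges between classes
that are not in $M$. The \emph{cost} of the frame is
\begin{equation}\label{eq:cost}
 f+f'+\sum_i\psi(|V_i|)=m(H)+2f-|M|.
\end{equation}
Here $\psi$ is formed with $q=\lfloor|V(H)|/\alpha\rfloor$, and the equality
follows from \eqref{eq:psi}. Let $\delta_k(H)$ be the least cost of a
$k$-frame. It is nonincreasing in $k$, and Theorem~\ref{thm:furedi} gives
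\begin{equation}\label{eq:delta0}
 \delta_k(H)\le\delta_0(H)\le3m(H).
\end{equation}

As in \cite{BJ}, we study a graph through a spanning subgraph that is
critical for the independence number.

\begin{lemma}\label{lem:stability}
Let $k\ge1$ and $q\ge10k$. Let $G$ be an $n$-vertex $k$-connected graph with
$\alpha(G)\le\alpha$. For $X\subseteq V(G)$, put
\[
 \zeta=m(G)+m(G-X)+|X|-k\alpha .
\]
Then $\zeta\ge0$ and $\delta_k(G-X)\le3\zeta$.
\end{lemma}

\begin{proof}
Let $G_0$ be a spanning subgraph of $G$ that is edge-minimal subject to
$\alpha(G_0)\le\alpha$. Then $\alpha(G_0)=\alpha$.

A noncomplete component $K$ of $G_0$ has no simplicial vertex. Indeed,
suppose that $v$ is simplicial, and take an edge $xy$ of $K$ with
$x\in N_K(v)$ and $y\notin N_K[v]$. By minimality, $K-xy$ has an independent
set of size $\alpha(K)+1$, and this set contains $x$ and $y$. Replacing $x$
by $v$ makes it independent in $K$, a contradiction.

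Write $|K|$ for the order of $K$. By \eqref{eq:psi}, $m(G_0)$ is the sum over
all components $K$ of
\[
 e(K)-q|K|+\alpha(K)\binom{q+1}2 .
\]
For a complete component this term is $\psi(|K|)\ge0$. For a noncomplete one,
put $s=|K|/\alpha(K)$. Theorem~\ref{thm:kp} gives
$e(K)\ge\alpha(K)(s^2/2-s/4)$, so the term is at least
\[
 \alpha(K)\Bigl(\frac{s^2}2-\Bigl(q+\frac14\Bigr)s+\frac{q(q+1)}2\Bigr)
 \ge\alpha(K)\Bigl(\frac q4-\frac1{32}\Bigr)\ge\frac q5\,\alpha(K).
\]
Call a component \emph{good} if it is complete and its order lies in
$[k,n-k]$. A complete component that is not good has $\psi(|K|)\ge q/5$. Let
$W$ be the set of vertices outside the good components, and put
$a=\alpha(G_0[W])$. There are $\alpha-a$ good components, and
\begin{equation}\label{eq:bad}
 m(G_0)\ge qa/5\ge2ka .
\end{equation}

By K\"onig's theorem and $k$-connectivity, each good component $K$ is left by
$k$ pairwise disjoint edges of $G$. Fix such edges, and say that $K$
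\emph{selects} them. Split $E(G)\setminus E(G_0)$ into the set $E_X$ of edges
meeting $X$ and the set $E'$ of the others. Let $M$ consist of the edges of
$E'$ selected at both ends. Then $M$ is a matching with at most $k$ edges at
each good component.

There are $k(\alpha-a)$ pairs $(K,e)$ in which $K$ selects $e$. In at most
$|X|$ of them, the end of $e$ in $K$ belongs to $X$. In at most $|E_X|$, only
the other end belongs to $X$. In at most $|E'|+|M|$, neither end does. Hence
\[
 k(\alpha-a)\le|X|+|E_X|+|E'|+|M|.
\]
Also $m(G)+m(G-X)=m(G_0)+m(G_0-X)+2|E'|+|E_X|$. With \eqref{eq:bad}, these
relations give
\begin{equation}\label{eq:zeta}
 \zeta\ge\tfrac12m(G_0)+m(G_0-X)+|E'\setminus M|\ge0 .
\end{equation}

As classes of a frame of $G-X$, take the sets $V(K)\setminus X$ for good $K$,
together with the $a$ classes that Theorem~\ref{thm:furedi} gives for
$G_0[W\setminus X]$. Then
\[
 f\le e(G_0[W\setminus X])-t(|W\setminus X|,a)\le m(G_0-X).
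\]
The second inequality is Tur\'an's theorem for the graph obtained from
$G_0-X$ by replacing $G_0[W\setminus X]$ with $T(|W\setminus X|,a)$. (If
$a=0$, then $f=0$.) With the matching $M$, the cost \eqref{eq:cost} is at
most $3m(G_0-X)+|E'\setminus M|\le3\zeta$.
\end{proof}

In particular, the Bougard--Joret formula holds for $n\ge10k\alpha$.

\begin{corollary}\label{cor:sparsest}
Let $k\ge2$ and $q\ge10k$. The sparsest members of $\cG_k(n,\alpha)$ have
excess $\lceil k\alpha/2\rceil$. Each has a spanning $k$-bounded linking with
$\lfloor k\alpha/2\rfloor$ linking edges. For even $k$ they are exactly the
$k$-connected $k$-regular linkings.
\end{corollary}

\begin{proof}
Take $X=\varnothing$, so that $\zeta=2m(G)-k\alpha\ge0$. By
Lemma~\ref{lem:linking}, the least excess is $\lceil k\alpha/2\rceil$. At
this excess $\zeta\le1$, so \eqref{eq:zeta} forces $m(G_0)=0$ and
$|M|\ge m(G)-\zeta=\lfloor k\alpha/2\rfloor$.
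\end{proof}

\subsection{Graphs without large degrees}

When no degree is much larger than $q$, every unit of excess costs almost the
same. The important feature of the next estimate is that its error is
measured by $\delta_k(H)$, which can be far smaller than $m(H)$.

\begin{proposition}\label{prop:local}
Fix $k\ge0$. Let $H$ have $n$ vertices, with $\alpha(H)\le\alpha$,
$\Delta(H)\le(1+o(1))q$ and $\ell_\beta(H)=O(\alpha L_2)$. Put
$\delta=\delta_k(H)$. Then there is a $k$-bounded linking $F$ of
$T(n,\alpha)$, with $y$ linking edges, such that $m(H)-y=O(\delta)$ and
\begin{equation}\label{eq:local}
 \log\frac{i_\beta(F)}{i_\beta(H)}=\mu\,(m(H)-y)+o(\mu\delta).
\end{equation}
If $\beta=o(\alpha)$, the hypothesis on $\ell_\beta(H)$ is not needed.
\end{proposition}

\begin{proof}
Fix a $k$-frame of cost $\delta$. We first note:
\begin{equation}\label{eq:own}
 \text{every vertex has the fewest non-neighbors in its own class.}
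\end{equation}
Otherwise we could move a vertex to a better class and discard its edge of
$M$, if any. This lowers $2f$ by at least two and $|M|$ by at most one,
contrary to minimality. Some class has at most $q$ vertices, so
\eqref{eq:own} gives $|V_i|\le\Delta(H)+1+q\le3q$ for all $i$.

Moving a vertex from a class of size $s$ to one of size $s'\le s-2$ lowers
$\sum_i\psi(|V_i|)$ by $s-s'-1\ge1$. Choose a sequence of at most $\delta$
such moves that balances the class sizes. Now transform $H$, one edge or one
vertex at a time, as follows.
\begin{enumerate}[label=(\roman*)]
\item Insert the $f$ missing edges inside the classes.
\item Delete the $f'$ edges between classes that are not in $M$.
\item Delete the edges of $M$ meeting a class involved in a chosen move.
There are at most $2k\delta$ of these.
\item Carry out the moves, keeping each class a clique.
\end{enumerate}
The result is a $k$-bounded linking $F$. The absolute changes in the number
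of edges add up to $O(\delta)$, so $m(H)-y=e(H)-e(F)=O(\delta)$.

Inserting an edge $uv$ in a graph $K$ lowers $i_\beta$ by $i_{\beta-2}(K-Y)$,
where $Y=N_K[u]\cup N_K[v]$. Deletion is the reverse operation. A move in
(iv) takes place between two cliques with no outside edges. It removes
$s-s'-1$ edges in total and raises $i_\beta$ by $(s-s'-1)i_{\beta-2}(K-Y)$,
where $K$ is the current graph and $Y$ is the union of the two cliques. We
claim that, uniformly over the pairs $(K,Y)$ that arise,
\begin{equation}\label{eq:pair}
 i_{\beta-2}(K-Y)=(1+o(1))\,\mu\,i_\beta(K)>0 .
\end{equation}
Since $q\mu=o(1)$, it follows that an operation changing the number of edges
by $d$ changes $\log i_\beta$ by $-(1+o(1))\mu d$. Summing gives
\eqref{eq:local}. By passing to subsequences, it is enough to prove
\eqref{eq:pair} in the following two cases.

\medskip\noindent\emph{Case 1: $\beta=o(\alpha)$.}
All graphs $K$ have maximum degree $O(q)$, and $|Y|=O(q)$. A set of fewer
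than $\beta$ vertices has $O(\beta q)=o(n)$ vertices in its closed
neighborhood. Counting extensions of independent sets gives
\[
 (j+1)\,i_{j+1}(K)=(1-o(1))\,n\,i_j(K)\qquad(0\le j<\beta).
\]
As $\alpha\to\infty$, this yields $i_{\beta-2}(K)=(1+o(1))\mu i_\beta(K)>0$.
The number of independent $(\beta-2)$-sets meeting $Y$ is at most
$|Y|\,i_{\beta-3}(K)=O(q\beta/n)\,i_{\beta-2}(K)$. This proves
\eqref{eq:pair}, and the hypothesis on the loss was not used.

\medskip\noindent\emph{Case 2: $\alpha=O(\beta)$.}
Now $\alpha=O(q)$. We first show that
\begin{equation}\label{eq:smallm}
 m(H)=O(q^{3/2}).
\end{equation}
We have $\ell_\beta(H)=O(\alpha L_2)=O(L_1)$, so \eqref{eq:TT} gives a
constant $D$ with $i_\beta(H)>\TT_\beta(n-D)$. By Theorem~\ref{thm:ffk},
$i_j(H)>\TT_j(n-D)$ for $2\le j\le\beta$. The case $j=2$ gives $m(H)=O(n)$,
which suffices if $\alpha\le3\sqrt q$.

Otherwise put $j=\lfloor\alpha/\sqrt q\rfloor$. Then $3\le j\le\beta$
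eventually, and $j=o(\alpha)$. Apply Case~1 with $j$ in place of $\beta$ and
with $k=0$, so that the resulting linking is $T(n,\alpha)$. By
\eqref{eq:delta0} and \eqref{eq:TT},
\[
 (1+o(1))\frac{j(j-1)}{n^2}\,m(H)=\log\frac{\TT_j(n)}{i_j(H)}
 \le\log\frac{\TT_j(n)}{\TT_j(n-D)}=O(j/n).
\]
Thus $m(H)=O(n/j)$, which proves \eqref{eq:smallm}.

By \eqref{eq:delta0}, $\delta=o(q^2)$. Hence there are $o(q^2)$ edges between
classes, and
\begin{equation}\label{eq:variance}
 \sum_i\bigl(|V_i|-q-\tfrac12\bigr)^2
 =2\sum_i\psi(|V_i|)+\frac\alpha4=o(q^2).
\end{equation}
In particular, every class has $(1+o(1))q$ vertices.

Next we show that the classes are cliques. Given subsets of size at least
$q/5$ in distinct classes, choose one vertex from each at random. The
expected number of edges among the chosen vertices is $o(1)$, so some choice
is independent. As $\alpha(H)\le\alpha$, each vertex therefore has fewer than
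$q/5$ non-neighbors in some class, and by \eqref{eq:own} in its own class.
The degree bound leaves it at most $(1/5+o(1))q$ neighbors outside its class.
Two nonadjacent vertices of one class would thus have at least $q/5$ common
non-neighbors in every other class. They would extend to an independent set
of size $\alpha+1$, which is impossible.

So step (i) is empty, and each vertex has $o(q)$ neighbors outside its class.
Every $K$ consists of $\alpha$ cliques satisfying \eqref{eq:variance} and
$o(q^2)$ further edges. Every $Y$ consists of two of these cliques and $o(q)$
other vertices. The $\alpha-2$ cliques of $K-Y$ have mean order
$n/\alpha+o(q/(\alpha-2))$ and $\sigma=o(q^2)$. If we ignore the further
edges, Lemma~\ref{lem:sym} gives $(1+o(1))L_0$ independent $\beta$-sets in
$K$ and $(1+o(1))L_2$ independent $(\beta-2)$-sets in $K-Y$. Each further
edge lies in a fraction $O(q^{-2})$ of these sets. Restoring those edges
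changes both counts by a factor $1-o(1)$, and \eqref{eq:pair} follows.
\end{proof}

\subsection{The loss at vertices of large degree}

Given $G\in\cG_k(n,\alpha)$, repeatedly delete a vertex of maximum degree as
long as that degree is at least $q+\sqrt q$, with $q$ kept fixed. Let
$u_1,\dots,u_h$ be the deleted vertices, and let $q+d_i$ be the degree of
$u_i$ when it is deleted. Thus $d_1\ge\dots\ge d_h\ge\sqrt q$. Put
\[
 \varphi(d)=\frac{1-\ee^{-\lambda d}}\lambda .
\]
This function is increasing and concave, and $q\lambda\le1$. Therefore
\begin{equation}\label{eq:phi}
 \varphi(d)\ge g(\alpha\lambda)\min\{d,\alpha\}\quad(d\ge0),\qquad
 \varphi(\sqrt q)=(1-o(1))\sqrt q .
\end{equation}

\begin{proposition}\label{prop:hubs}
If $\ell_\beta(G)=O(\alpha L_2)$, then $h=o(\alpha)$ and
\[
 \frac{\ell_\beta(G)}{L_2}\ge\sum_{i=1}^h\varphi(d_i)
 +\frac12\max\Bigl\{0,\;k\alpha-\sum_{i=1}^h\min\{d_i,\alpha\}\Bigr\}-O(h+1).
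\]
\end{proposition}

\begin{proof}
Write $G^i=G-\{u_1,\dots,u_i\}$ and $h_0=\lceil\alpha q^{-1/4}\rceil$, so
that $\lambda h_0=o(1)$. Let $1\le i\le\min\{h,h_0\}$ and $n_i=n-i+1$. Then
\[
 \ell_\beta(G^{i-1})-\ell_\beta(G^i)
 =\TT_\beta(n_i)-\TT_\beta(n_i-1)-i_{\beta-1}(G^{i-1}-N[u_i]).
\]
By \eqref{eq:TT}, the difference of the first two terms on the right is
$(1+O(\lambda))(n_i/n)^{\beta-1}L_1$. The graph $G^{i-1}-N[u_i]$ has
independence number at most $\alpha-1$. Its order is
$n_i-1-q-d_i\le n_i(\alpha-1)/\alpha-d_i$. Zykov's theorem and
Lemma~\ref{lem:sym} therefore give
\[
 i_{\beta-1}(G^{i-1}-N[u_i])\le(n_i/n)^{\beta-1}L_1\ee^{-\nu d_i},
 \qquad \nu=\frac{(\beta-1)\alpha}{(\alpha-1)n}=\frac{L_2}{L_1}.
\]
Since $\lambda/2\le\nu\le\lambda$, we obtain
\begin{equation}\label{eq:hub}
 \ell_\beta(G^{i-1})-\ell_\beta(G^i)
 \ge(1-\lambda i)\bigl(\varphi(d_i)-O(1)\bigr)L_2 .
\end{equation}

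Each of these differences is at least $(1-o(1))\sqrt q\,L_2$. If $h\ge h_0$,
then $\ell_\beta(G)\ge(1-o(1))q^{1/4}\alpha L_2$, contrary to the hypothesis.
So eventually $h<\alpha q^{-1/4}$. Summing \eqref{eq:hub} now shows that
$\sum_i\varphi(d_i)=O(\alpha)$. The factors $1-\lambda i$ therefore cost only
$O(\lambda h\alpha)=O(h)$. With $H=G^h$,
\begin{equation}\label{eq:hubs}
 \ell_\beta(G)\ge\ell_\beta(H)+\Bigl(\sum_i\varphi(d_i)-O(h)\Bigr)L_2 .
\end{equation}

Put $\xi=\frac12\bigl(k\alpha-\sum_i\min\{d_i,\alpha\}\bigr)$. Since
$\ell_\beta(H)\ge0$, it remains to show that
$\ell_\beta(H)\ge(\xi-O(h+1))L_2$ when $\xi>0$. In this case the number $h_1$
of indices with $d_i>\alpha$ is less than $k$, and these indices come first.
Apply Lemma~\ref{lem:stability} to the $(k-h_1)$-connected graph $G^{h_1}$
with $X=\{u_i:i>h_1\}$. It gives $\delta_k(H)\le3\zeta$, where
\[
 \zeta=m(G^{h_1})+m(H)+h-h_1-(k-h_1)\alpha .
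\]
Since $t(N,\alpha)-t(N-1,\alpha)=\lfloor(N-1)/\alpha\rfloor$ and
$h\le\alpha$, deleting $u_i$ lowers the excess by $d_i+O(1)$. Hence
\[
 m(H)-\zeta/2=\xi+O(h).
\]

Use primes for the parameters of the triple $(n-h,\alpha,\beta)$. We have
$L_2'=(1-O(\lambda h))L_2$, $\Delta(H)<q+\sqrt q$ and
$\ell_\beta(H)\le\ell_\beta(G)$. So Proposition~\ref{prop:local} applies to
$H$. By Lemma~\ref{lem:second} and \eqref{eq:TT}, the linking it produces
satisfies $i_\beta(F)\le\TT_\beta(n-h)\exp(-\mu'(y-O(1)))$. The error in
\eqref{eq:local} is eventually at most $\mu'\zeta/2$ in absolute value. Thus
\[
 i_\beta(H)\le\TT_\beta(n-h)\exp\bigl(-\mu'(\xi-O(h+1))\bigr).
\]
Finally, $\xi=O(\alpha)$ and $\mu'\alpha^2=O(1)$. Using $1-\ee^{-x}\ge x-x^2$
for $x\ge0$, we conclude that
$\ell_\beta(H)\ge(\xi-O(h+1))L_2'\ge(\xi-O(h+1))L_2$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}\textup{(a)}]
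Suppose that no constant works. By Corollary~\ref{cor:sparsest}, there is
then a sequence of triples with $\omega:=n/\alpha-\theta\beta\to\infty$, and
of maximizers $G$ with
\[
 s:=m(G)-\lceil k\alpha/2\rceil\ge1 .
\]
The sequence is admissible. Let $F^*$ be the $k$-connected linking of
Lemma~\ref{lem:linking}, with $y^*=\lceil k\alpha/2\rceil$ linking edges. By
Lemma~\ref{lem:second},
\begin{equation}\label{eq:budget}
 \ell_\beta(G)\le\ell_\beta(F^*)=(k\alpha/2+O(1))L_2 .
\end{equation}

We claim that
\begin{equation}\label{eq:margin}
 \varphi(d)-\tfrac12\min\{d,\alpha\}\to\infty
 \quad\text{uniformly for }d\ge\sqrt q .
\end{equation}
Put $c=\alpha\lambda=c_0(1-\omega\alpha/n)$. If $c\le1$, then
$g(c)\ge g(1)>5/8$, and by \eqref{eq:phi} the expression is at least
$\varphi(\sqrt q)/5$. If $c>1$, then $n<\alpha^2$. The expression is concave
on $[\sqrt q,\alpha]$ and increasing beyond $\alpha$, so we need only check
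the two endpoints. At $d=\sqrt q$ it equals $(1/2-o(1))\sqrt q$. Let
$\gamma>0$ be the minimum of $-g'$ on $[1,4]$. At $d=\alpha$ the expression
equals
\[
 \alpha\bigl(g(c)-g(c_0)\bigr)\ge\gamma\alpha(c_0-c)
 =\gamma c_0\omega\alpha^2/n\ge\gamma\omega .
\]
This proves \eqref{eq:margin}.

Proposition~\ref{prop:hubs} and \eqref{eq:budget} give
\[
 \sum_{i=1}^h\Bigl(\varphi(d_i)-\tfrac12\min\{d_i,\alpha\}\Bigr)=O(h+1).
\]
By \eqref{eq:margin}, eventually $h=0$, that is, $\Delta(G)<q+\sqrt q$.

Lemma~\ref{lem:stability} with $X=\varnothing$ gives
$\delta_k(G)\le3(2s+1)\le9s$. By Proposition~\ref{prop:local}, there is a
$k$-bounded linking $F$ with $y$ linking edges such that $0\le y^*-y=O(s)$
and
\[
 \log\frac{i_\beta(F)}{i_\beta(G)}=\mu(m(G)-y)+o(\mu s).
\]
Each clique meets at least $k$ linking edges in $F^*$ and at most $k$ in $F$.
So the two sums $\sum_iw_i\deg_\Gamma(i)$ differ by at most $2(y^*-y)$. Also
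$((y^*)^2-y^2)L_4=O(s\lambda L_2)$. Hence \eqref{eq:second} gives
$i_\beta(F)-i_\beta(F^*)=(y^*-y+O(\lambda s))L_2$. Both counts are
$(1+o(1))L_0$, so
\[
 \log\frac{i_\beta(F)}{i_\beta(F^*)}=\mu(y^*-y)+o(\mu s).
\]
Subtracting, we find $\log(i_\beta(F^*)/i_\beta(G))=(1+o(1))\mu s>0$. This
contradicts the maximality of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}\textup{(b)}]
If no constant works, there is a sequence of sparsest maximizers $G$ with
$q\to\infty$ and $\omega:=\theta\beta-n/\alpha\to\infty$. In particular,
$\alpha\ge\beta\ge q$. We may assume that either $\beta\le4q$ throughout or
$\beta>4q$ throughout.

Suppose that $\beta\le4q$. Corollary~\ref{cor:sparsest} and
Lemma~\ref{lem:second} give
\[
 \ell_\beta(G)\ge(k\alpha/2-O(1))L_2\ge k\alpha L_2\bigl(1/2-O(1/q)\bigr).
\]
Now $\alpha\lambda=c_0(1+\omega\alpha/n)\le4$, so
$g(\alpha\lambda)\le1/2-\gamma\omega/(q+1)$, with $\gamma$ as above. By
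Lemma~\ref{lem:stars}, $S_k(n,\alpha)$ eventually has a smaller loss than
$G$, a contradiction.

Suppose that $\beta>4q$. Put $j=4q$, and form $L_1$ and $L_2$ for the
admissible triples $(n,\alpha,j)$. Then $\alpha L_2=(4+o(1))L_1$, and the
same lower bound gives $\ell_j(G)\ge(2k-o(1))L_1$. Since $2k>k+1$,
\eqref{eq:TT} shows that eventually $i_j(G)\le\TT_j(n-k-1)$. By
Theorem~\ref{thm:ffk},
\[
 i_\beta(G)\le\TT_\beta(n-k-1)<\TT_\beta(n-k).
\]
But the join of $K_k$ and $T(n-k,\alpha)$ lies in $\cG_k(n,\alpha)$ and has
$\TT_\beta(n-k)$ independent $\beta$-sets. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
It suffices to prove the assertion eventually along every sequence with
$n/\alpha-\theta\beta\to\infty$. By Theorem~\ref{thm:threshold}(a) and
Corollary~\ref{cor:sparsest}, every maximizer is a $k$-connected $k$-regular
linking. For such a linking $F$, \eqref{eq:matching} gives
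\begin{equation}\label{eq:triples}
 i_3(F)=\TT_3(n)-\sum_{ij\in E(\Gamma)}(n-s_i-s_j)
 =\TT_3(n)-\tfrac k2(\alpha-2)n ,
\end{equation}
which settles $\beta=3$. For $\beta\ge4$, Proposition~\ref{prop:quotient}
shows that every maximizer is a cycle-linking $C(w)$. By
Theorem~\ref{thm:order}, $i_\beta(C(w))\le i_\beta(B_k(n,\alpha))$, with
equality exactly when $w$ has no imbalance of length at most $\beta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C\ge10k$ large enough for Theorems~\ref{thm:fixed}
and~\ref{thm:threshold}. In part (a), Theorem~\ref{thm:fixed} covers the
degrees $3,\dots,\alpha$, and Corollary~\ref{cor:sparsest} covers degree two.
All other coefficients are constant on $\cG_k(n,\alpha)$.

Suppose that the polynomials are equal. If $\alpha=3$, then $G$ is a
$k$-regular linking of three cliques, and this is unique up to isomorphism.
If $\alpha\ge4$, then $G\cong C(w)$ for a $\lfloor\alpha/2\rfloor$-balanced
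word $w$. Such a word is balanced by Theorem~\ref{thm:order}. In both cases
$G\cong B_k(n,\alpha)$.

A graph maximizes $i_2$ exactly when it is sparsest. Part (b) is therefore
Theorem~\ref{thm:threshold}(b) with $\beta=\alpha$.
\end{proof}

\section{Special cases and examples}

\subsection{Independent triples}

For even $k$ and $n\ge(3\theta+C)\alpha$, the maximum of $i_3$ over
$\cG_k(n,\alpha)$ is given by \eqref{eq:triples}. For $k=2$ this value was
obtained in \cite{Wang} under the assumption $n\ge3\alpha(\alpha+1)$.

\subsection{The maximum on both sides of the threshold}

When $n$ has order $\alpha\beta$, one of our two constructions has
asymptotically the least possible loss.

\begin{corollary}\label{cor:profile}
Fix $k\ge2$. If $\beta\le\alpha$, $n/\alpha\to\infty$ and
$\alpha\beta/n\to c\in(0,\infty)$, then
\[
 \min_{G\in\cG_k(n,\alpha)}\ell_\beta(G)
 =\Bigl(\min\Bigl\{\frac12,\frac{1-\ee^{-c}}c\Bigr\}+o(1)\Bigr)
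 k\alpha\binom{\alpha-2}{\beta-2}\Bigl(\frac n\alpha\Bigr)^{\beta-2}.
\]
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:linking}, \ref{lem:second} and~\ref{lem:stars} give the upper
bound. For a graph of least loss, put $R=\sum_i\min\{d_i,\alpha\}$. Since
$\alpha\to\infty$, Proposition~\ref{prop:hubs} and \eqref{eq:phi} give
\begin{align*}
 \ell_\beta(G)/L_2
 &\ge g(\alpha\lambda)R+\tfrac12\max\{0,k\alpha-R\}-o(\alpha)\\
 &\ge k\alpha\min\{\tfrac12,g(\alpha\lambda)\}-o(\alpha).\qedhere
\end{align*}
\end{proof}

\subsection{A small example}

Take $k=2$, $\alpha=6$ and $n=18$. By \cite{BJ}, the only sparsest graph is
$B_2(18,6)$. By \eqref{eq:matching}, it has
$3^6-6\cdot3^4+9\cdot3^2-2=322$ independent $6$-sets. The join of $K_2$ and
$T(16,6)$ has $3^4\cdot2^2=324$. Thus $\cG_2(18,6)$ already has no
coefficientwise maximizer.

\section{Concluding remarks and open problems}

Among connected graphs a coefficientwise maximizer exists at every order
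\cite{LW}. There a single star gives connectivity with the fewest edges, and
it also makes the destroyed sets overlap heavily. For $k\ge2$ these two
advantages belong to different graphs, and Theorem~\ref{thm:threshold}
locates the order at which one overtakes the other. Three questions remain.

\begin{problem}
Find the exact threshold inside the window $\theta\alpha\beta+O(\alpha)$.
\end{problem}

\begin{problem}
Find the exact maximizers below the threshold. Must their edges between
cliques be concentrated on $k$ vertices, as in $S_k(n,\alpha)$, with few
exceptions?
\end{problem}

\begin{problem}
For odd $k\ge3$ and large $n$, Theorem~\ref{thm:threshold} confines the
maximizers to the sparsest graphs. Does one of them maximize every
coefficient?
\end{problem}

\end{document}
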